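\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmj}{\mathrm{j}}
\newcommand{\rmk}{\mathrm{k}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\SF}{\mathcal{S}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Rnd}{\mathcal{R}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Met}{Met}

\begin{document}

\title{The space of Seifert fibrations of a lens space}
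\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the space of all Seifert fibrations of a lens space,
topologised by the tangent line fields, is weakly homotopy equivalent to
the subspace of standard models. We classify the fibrations up to isotopy
and compute the homotopy type of every component. The proof uses a
stability theorem: on any closed, orientable $3$-manifold, every continuous
path of Seifert fibrations is induced by an ambient isotopy. The methods
apply to all spherical space forms and, together with known results on
aspherical manifolds, determine the weak homotopy type of the space of
Seifert fibrations of every closed, orientable $3$-manifold.
\end{abstract}

\maketitle

\section{Introduction}
Among closed, orientable $3$-manifolds, only the lens spaces (including
$S^3$ and $S^2\times S^1$) carry infinitely many non-isomorphic Seifert
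fibrations. These fibrations were classified by Geiges and
Lange~\cite{gela18}, with a correction for non-orientable bases
in~\cite{gela20}. In particular, they proved that every fibration of
$L(p,q)$, $p>0$, over an orientable base is isomorphic to a standard model
coming from a linear circle action on~$S^3$. The classification up to
isomorphism has since been extended to $3$-orbifolds \cite{mese20,mms23}.

Such a classification deals with one fibration at a time. For families, one
needs to understand the space of all Seifert fibrations. This has been done
in the following cases:
\begin{enumerate}
\item[(i)] Haken manifolds, by Hong, Kalliongis, McCullough and
Rubinstein~\cite{hkmr12}, and hyperbolic base orbifolds, by McCullough and
Soma~\cite{mcso13};
\item[(ii)] fibrations \emph{without singular fibres} of $S^3$, by DeTurck
et al.~\cite{dfg25}, of $S^2\times S^1$, by Wang and Yang~\cite{waya24},
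and of $L(p,1)$, by Fang~\cite{fang25}.
\end{enumerate}
The remaining Seifert fibrations, which include all but finitely many
isomorphism types on any lens space, are named as a goal in the
introduction of~\cite{fang25}.

In these works each isomorphism class is topologised separately, as a coset
space of the diffeomorphism group. The more immediate topology is the one
in which two fibrations are close if their tangent line fields are. It is
then no longer clear that the type of a fibration is constant along a path,
since the lengths of the fibres might be unbounded. Sullivan~\cite{sull76}
showed that on $S^3\times S^1$ the type can indeed jump. In dimension
three, Villarini~\cite{vill17} raised the question for smooth one-parameter
deformations of a circle bundle, and he proved their triviality under an
additional hypothesis on the short closed leaves.

The purpose of this paper is to settle both problems, without any
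assumption on multiplicities, base or fibre lengths. In
Theorem~\ref{thm:stable} we prove that on every closed, orientable
$3$-manifold the components of the space of Seifert fibrations, in the line
field topology, are the isotopy classes, and that on each component the two
topologies agree.

Our main result is Theorem~\ref{thm:main}: for a lens space $L(p,q)$,
$p>0$, or any other spherical space form, each component deformation
retracts onto the linear fibrations it contains. Thus the reduction to
standard models in~\cite{gela18} can be performed by isotopies, and in
families. Theorem~\ref{thm:list} lists the components for $L(p,q)$. Each is
homotopy equivalent to a point, $S^1$, $S^2$, $\RP^2$ or the Grassmannian
of $2$-planes in~$\R^4$. The lens space $S^2\times S^1$ is treated in
Theorem~\ref{thm:s2s1}. On all other manifolds the components are
contractible (Theorem~\ref{thm:rest}).

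The deep input is the contractibility of spaces of geometric metrics, due
to Bamler and Kleiner \cite{bakl19,bakl24}, and Hatcher's description of
$\Diff(S^2\times S^1)$~\cite{hatc81}. The equivariant Smale conjecture of
Chow and Li~\cite{chli21}, which concerns the centraliser of a fixed
compact subgroup of $\mathrm{SO}(4)$, is related to Theorem~\ref{thm:main}
for a single component, but we shall not use it.

\section{Seifert manifolds}
\label{section:seifert}
This section fixes notation and collects the classical facts we need.
Throughout, $M$ is a closed, connected, orientable $3$-manifold.
Diffeomorphisms may reverse the orientation, and all spaces of maps and
tensors carry the $C^\infty$-topology. We write $\Met(M)$ for the space of
Riemannian metrics and $\Diff_0(M)$ for the identity component of
$\Diff(M)$.

\subsection{The space of Seifert fibrations}
A \emph{Seifert fibration} $F$ of $M$ is a smooth foliation by circles in
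which each leaf (or \emph{fibre}) has a saturated neighbourhood
diffeomorphic to the mapping torus of a rotation of $D^2$ of finite order.
This order is the \emph{multiplicity} of the fibre, and the fibre is
\emph{singular} if the multiplicity exceeds~$1$. By Epstein's
theorem~\cite{epst72}, every smooth foliation of $M$ by circles is of this
kind.

We identify $F$ with its tangent line field, and we write $\SF(M)$ for the
set of all Seifert fibrations with the $C^\infty$-topology on line fields.
The \emph{isotopy class} $[F]$ is the orbit of $F$ under $\Diff_0(M)$.

\subsection{Circle actions}
\label{subsection:actions}
Suppose the fibres of $F$ are oriented, and let $g\in\Met(M)$. Let $X=X_g$
be the positive vector field tangent to $F$ whose norm along each fibre
equals the length of that fibre times its multiplicity. The local model
shows that $X$ is smooth and generates an effective action of $S^1=\R/\Z$.
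With $\bar g$ the average of $g$ under this action, set
\[ \eta=\frac{\bar g(X,\,\cdot\,)}{\bar g(X,X)},\qquad H=\ker\eta,\qquad
h=\bar g|_H.\]
These invariant objects depend continuously on~$g$. Reversing the
orientation of the fibres changes the signs of $X$ and~$\eta$.

\subsection{The classification}
\label{subsection:class}
For coprime non-zero integers $k_1,k_2$, the action
\begin{equation}
\label{eqn:model}
t(z_1,z_2)=(\rme^{2\pi\rmi k_1t}z_1,\rme^{2\pi\rmi k_2t}z_2)
\end{equation}
defines a Seifert fibration of $S^3\subset\C^2$ with \emph{weights}
$k_1,k_2$. We use the following facts.
\begin{enumerate}
\item[(C1)] Every Seifert fibration of $S^3$ is diffeomorphic to one of
these \cite[Proposition~5.2]{gela18}.
\item[(C2)] Every Seifert fibration of $S^2\times S^1$ is diffeomorphic to
the mapping torus of a rotation of $S^2$ through an angle $2\pi\rho$ with
$\rho\in\Q$, see \cite[Proposition~4.6]{gela18} and~\cite{gela20}.
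\item[(C3)] If $M$ is not a lens space, it has only finitely many Seifert
fibrations up to diffeomorphism, and on $T^3$ there is only the product
fibration \cite[Theorem~5.1]{jane83}.
\end{enumerate}

\section{Deformations of Seifert fibrations}
\label{section:stable}
Here we prove the following stability theorem.

\begin{thm}
\label{thm:stable}
The connected components of $\SF(M)$, and likewise its path components, are
the isotopy classes. For each $F\in\SF(M)$ the orbit map
$\Diff_0(M)\rightarrow[F]$ is a locally trivial principal bundle. In
particular, every continuous path in $\SF(M)$ is induced by an ambient
isotopy.
\end{thm}

\subsection{A normal form}
The next lemma is a first-order version of the averaging method of
Seifert~\cite{seif50} and Bottkol~\cite{bott80}, combined with the centre
of mass construction of Grove and Karcher~\cite{grka73}. What matters is
that the error in (ii) is controlled pointwise by~$V$.

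Let $X$ generate a locally free $S^1$-action $\varphi_t$ on a closed
manifold~$N$. Possibly we are also given an involution $\sigma$ of $N$ with
$\sigma_*X=-X$. By the Mostow--Palais theorem we may embed $N$ in a
euclidean space $E$ such that $\varphi_t$ and $\sigma$ are restrictions of
orthogonal maps. Then $\varphi_t=\exp(t\xi)$ and $X(x)=\xi x$ with $\xi$
skew-symmetric. We give $N$ the induced metric.

\begin{lem}
\label{lem:normal}
There is an $\varepsilon>0$ such that to every vector field $Y$
sufficiently $C^1$-close to $X$, with flow $\psi_t$, one can assign a
function $\tau\co N\rightarrow(1-\varepsilon,1+\varepsilon)$, a
diffeomorphism $\Theta$ of $N$, and a $\varphi$-invariant vector field
$V\perp X$ with the following properties.
\begin{enumerate}
\item[(i)] $\tau$ and $\Theta$ depend continuously on $Y$, and $\tau=1$,
$\Theta=\id$ for $Y=X$.
\item[(ii)] $|\Theta_*(\tau Y)-X-V|\leq|V|/2$ at every point.
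\item[(iii)] For $|t-1|<\varepsilon$, we have $\psi_t(x)=x$ if and only if
$V(\Theta(x))=0$ and $t=\tau(x)$.
\item[(iv)] If $\sigma_*Y=-Y$ and $V\equiv0$, then $\Theta$ commutes
with~$\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $\delta=\|Y-X\|_{C^1}$. All constants in the $O$-notation are
independent of $Y$ and of the point. For $t\in[0,2]$ we have
$\|\psi_t-\varphi_t\|_{C^1}=O(\delta)$. By the implicit function theorem
there is an $\varepsilon\in(0,1)$ such that, for small $\delta$, the
equation
\[ \langle\psi_t(x)-x,X(x)\rangle=0\]
has a unique solution $t=\tau(x)$ with $|t-1|<\varepsilon$. Define
\[ v(x)=\psi_{\tau(x)}(x)-x,\qquad
A(x)=\int_0^1\varphi_{-t}\,\psi_{t\tau(x)}(x)\,dt,\qquad
\Theta=P\circ A,\]
where $P$ is the nearest point projection onto~$N$. The maps $\tau-1$, $v$,
$A-\id$ and $\Theta-\id$ have $C^1$-norm $O(\delta)$. So $\Theta$ is a
diffeomorphism, and (i) holds.

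Since $Y-X\co N\rightarrow E$ has Lipschitz constant $O(\delta)$,
differentiating $v$ along $Y$ gives
\begin{align*}
dv(Y)&=\bigl(1+d\tau(Y)\bigr)Y(x+v)-Y(x)\\
&=d\tau(Y)\,Y(x+v)+\xi v+O(\delta|v|).
\end{align*}
Differentiating $\langle v,X\rangle=0$ gives
$\langle dv(Y),X\rangle+\langle v,\xi Y\rangle=0$. Now
$\langle\xi v,X\rangle+\langle v,\xi X\rangle=0$, and
$\langle Y(x+v),X(x)\rangle$ is bounded away from zero. Hence
\begin{equation}
\label{eqn:dv}
d\tau(Y)=O(\delta|v|),\qquad dv(Y)=\xi v+O(\delta|v|).
\end{equation}
Write $c(t)=\psi_{t\tau(x)}(x)$. By (\ref{eqn:dv}) and integration by parts,
\[ dA(\tau Y)=\int_0^1\bigl(1+t\,d\tau(Y)\bigr)\varphi_{-t}\,\dot c(t)\,dt
=\xi A+v+O(\delta|v|).\]
The projection $P$ is equivariant, so $dP_{A(x)}(\xi A(x))=X(\Theta(x))$.
Moreover, $v(x)$ is a chord of $N$, so its component normal to $T_xN$ is
$O(|v|^2)$, and thus $dP_{A(x)}(v)=v+O(\delta|v|)$. With
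$w=v\circ\Theta^{-1}$ we obtain
\begin{equation}
\label{eqn:Z}
\Theta_*(\tau Y)=X+w+O(\delta|w|).
\end{equation}

From (\ref{eqn:dv}), (\ref{eqn:Z}) and $\|dw\|=O(\delta)$ it follows that
$dw(X)=\xi w+O(\delta|w|)$. Gronwall's inequality then yields
\[ \varphi_{-t}\,w(\varphi_t(y))=w(y)+O(\delta|w(y)|),\qquad t\in[0,1].\]
Let $V(y)$ be the orthogonal projection of
$\int_0^1\varphi_{-t}\,w(\varphi_t(y))\,dt$ to the plane
$X(y)^\perp\subset T_yN$. This vector field is invariant. Since $w(y)$ lies
within $O(\delta|w(y)|)$ of that plane, we have $V=w+O(\delta|w|)$. For
small $\delta$ this proves (ii), and it shows that $V$ and $w$ have the
same zeros, which proves~(iii).

In the situation of (iv), every $x$ has period $\tau(x)$, and
$\sigma\psi_t=\psi_{-t}\sigma$ gives $\tau\circ\sigma=\tau$. The integrand
defining $A$ is $1$-periodic, so substituting $-t$ for $t$ shows
$A\circ\sigma=\sigma\circ A$.
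\end{proof}

\begin{rem}
\label{rem:conj}
If $Y$ itself generates an $S^1$-action, then $\tau=1$ and $V\equiv0$ by
(iii), so $\Theta_*Y=X$. Joining two metrics by a path, we see that for a
fixed oriented fibration all the actions generated by the vector fields
$X_g$ are conjugate.
\end{rem}

\subsection{Nearby fibrations}
Fix $F\in\SF(M)$. Let $N=M$ if the line field $F$ is orientable; otherwise
let $N$ be the double cover that orients it, with deck
transformation~$\sigma$. Lifting to $N$ does not change the multiplicities
of fibres. Let $X=X_g$ be the generator on $N$ for some metric lifted
from~$M$. For $F'$ close to $F$, let $Y$ be the vector field on $N$ tangent
to the lift of $F'$ with $\langle Y,X\rangle=|X|^2$. It depends
continuously on $F'$, and Lemma~\ref{lem:normal} provides $\tau$, $\Theta$
and~$V$.

\begin{prop}
\label{prop:three}
Let $m$ be a natural number. Every $F'\in\SF(M)$ sufficiently close to $F$
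satisfies one of the following.
\begin{enumerate}
\item[(a)] $\Theta$ descends to an element of $\Diff_0(M)$ that sends $F'$
to~$F$.
\item[(b)] In $N$, the map $\Theta$ sends some fibre $C'$ of $F'$ of
multiplicity greater than $m$ onto a fibre $C$ of~$F$.
\item[(c)] $N$ is a $3$-torus, on which $F$ is a circle bundle over $T^2$,
and the regular fibres of $F'$ project to non-contractible loops in~$T^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S\subset N$ be the zero set of $V\circ\Theta$. If $S=N$, then (a)
holds by parts (ii) and (iv) of the lemma; the induced map of $M$ lies in
$\Diff_0(M)$ because it is close to the identity.

Suppose $\emptyset\neq S\neq N$, and let $x$ be a boundary point of the
closed set~$S$. The field $V$ vanishes along the fibre $C$ of $F$ through
$\Theta(x)$, so by (ii) the curve $C'=\Theta^{-1}(C)$ is a fibre of~$F'$.
Assume that its multiplicity is at most~$m$. The map induced by
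$d\psi_{\tau(x)}$ on $T_xN/\R Y(x)$ is a power of the linear holonomy
of~$C'$, so it has order at most~$m$. Its eigenvalues tend uniformly to $1$
as $F'\rightarrow F$, since $\varphi_1=\id$. So for $F'$ close enough to
$F$ this map is the identity. By the local model, all points near $x$ then
have a period close to $\tau(x)$, and by (iii) they lie in~$S$. This
contradicts the choice of $x$, so (b) holds.

Finally, suppose $S=\emptyset$. The isotropy group of a singular fibre
fixes no non-zero vector in $X^\perp$, so the $S^1$-action on $N$ is free.
The base $B=N/S^1$ is a closed, orientable surface to which $V$ descends
without zeros, so $B=T^2$. By (ii), the fibres of $\Theta_*F'$ project to
closed curves transverse to the foliation of $B$ orthogonal to~$V$. These
curves are not contractible, for a foliation of the plane has no closed
transversal. (An immersed one would yield an embedded one, in contradiction
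to the Poincar\'e--Hopf theorem.) On the other hand, a regular fibre of
$F'$ is an orbit of a circle action on $N$, hence central in $\pi_1(N)$. If
the bundle $N\rightarrow T^2$ had non-zero Euler number, this centre would
map trivially to $\pi_1(T^2)$. So the bundle is trivial, and (c) holds.
\end{proof}

\subsection{A continuous invariant}
Cases (b) and (c) do occur, so isotopy classes need not be open. We
separate them by a map $\mu$ from $\SF(M)$ to a countable metric space,
defined as follows.
\begin{enumerate}
\item[(1)] If $M$ is covered by $S^3$, set $\mu(F)=|k_1/k_2|+|k_2/k_1|$,
where $k_1,k_2$ are the weights of the lifted fibration.
\item[(2)] If $M=S^2\times S^1$, set $\mu(F)=\cos2\pi\rho$ with $\rho$ as
in~(C2).
\item[(3)] If $M$ is covered by $T^3$, fix a covering $T^3\rightarrow M$
that factors through every connected double cover of~$M$. Let $\mu(F)$ be
the point of the rational projective plane $\mathrm{P}(H_1(T^3;\Q))$
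defined by a fibre of the lift of~$F$.
\item[(4)] In all other cases, set $\mu=0$.
\end{enumerate}

\begin{lem}
\label{lem:mu}
The map $\mu$ is continuous. If $F'$ is sufficiently close to $F$ and
$\mu(F')=\mu(F)$, then (a) holds.
\end{lem}

\begin{proof}
For continuity in case (1) we may assume $M=S^3$. The \emph{rotation
number} of a fibre is the average number of turns, per circuit, that the
linearised flow makes in the normal bundle relative to the Seifert framing.
In the model (\ref{eqn:model}), the singular fibres are unknotted, and
every unknotted fibre has rotation number $k_1/k_2$ or $k_2/k_1$. (A
regular fibre is a torus knot with rotation number $k_1k_2$, and it is
unknotted only if a weight equals $\pm1$.)

Apply Proposition~\ref{prop:three} with $m=1$. If (a) holds, then
$\mu(F')=\mu(F)$. If (b) holds, then $C'$ is singular, so $C'$ and $C$ are
unknotted. The vector fields $\Theta_*(\tau Y)$ and $X$ agree along~$C$,
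their difference tends to zero in $C^1$ as $F'\rightarrow F$, and $X$ acts
by isometries. So the difference of the rotation numbers of $C'$ and $C$
tends to zero, uniformly in~$C$. Hence $\mu(F')\rightarrow\mu(F)$.

Case (2) is analogous. Singular fibres generate $H_1(M)$, and the linear
holonomy of any fibre generating $H_1(M)$ has trace $2\mu$. In situation
(b) we compare these traces for $C'$ and~$C$.

In case (3), choose coordinates on $T^3$ in which the lift of $F$ is the
product fibration. The lifted fibres of $F'$ are almost parallel to a
coordinate direction, so $\mu(F')\rightarrow\mu(F)$.

Multiplicities are bounded on each level set of~$\mu$. In case (1) they are
at most $|\pi_1(M)|\max|k_j|$, in case (2) they are bounded by the
denominator of~$\rho$, and otherwise (C3) applies. So (b) is excluded on a
level set by taking $m$ large. Situation (c) can only arise in case~(3).
There the fibres of $F$ and $F'$ are linearly independent in $H_1(N;\Q)$,
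so $\mu(F')\neq\mu(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
A countable metric space is totally disconnected, so every connected subset
of $\SF(M)$ lies in a level set of~$\mu$. This applies to the isotopy
classes, which are path connected. By Lemma~\ref{lem:mu} they are open in
their level set, and hence also closed in it. So they are the connected
components and the path components. The same lemma shows that
$F'\mapsto\Theta^{-1}$ is a continuous section of the orbit map near~$F$.
Its translates are local sections everywhere on~$[F]$.
\end{proof}

\begin{rem}
The formula for $\Theta$ preserves smooth dependence on parameters. So a
smooth path $F_s$ is locally induced by smooth isotopies. Patching their
generating vector fields by a partition of unity in $s$ gives a global
smooth isotopy. This answers the question in~\cite{vill17} with no extra
hypothesis.
\end{rem}

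\section{Seifert fibrations on lens spaces}
\label{section:lens}
\subsection{The model fibrations}
Let $M=S^3/\Gamma$ be a spherical space form with its standard
metric~$g_0$. A metric is \emph{round} if it has constant curvature~$1$. We
call $F\in\SF(M)$ \emph{linear} for a round metric if its lift to the
universal cover consists of the orbits of a circle group of isometries.
Write $\Lin(M)\subset\SF(M)$ for the space of fibrations that are linear
for~$g_0$. The fibres on $M$ are not required to be coherently orientable.

\begin{thm}
\label{thm:main}
Let $M$ be a lens space $L(p,q)$, $p>0$, or any other spherical space form.
Every component of $\SF(M)$ admits a strong deformation retraction onto its
intersection with $\Lin(M)$. Consequently, the inclusion
$\Lin(M)\rightarrow\SF(M)$ is a weak homotopy equivalence.
\end{thm}

The proof occupies the next two subsections.

\subsection{A canonical round metric}
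We linearise a fibration by means of holomorphic functions. The idea is
borrowed from the description of a weighted homogeneous surface singularity
by its graded ring.

\begin{prop}
\label{prop:round}
To every $F\in\SF(M)$ and $g\in\Met(M)$ one can assign a round metric $g^F$
for which $F$ is linear, such that:
\begin{enumerate}
\item[(i)] $(f_*g)^{f_*F}=f_*(g^F)$ for all $f\in\Diff(M)$;
\item[(ii)] $g^F=g$ if $g$ is round and $F$ is linear for~$g$;
\item[(iii)] $(F',g)\mapsto g^{F'}$ is continuous on $[F]\times\Met(M)$.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to treat $M=S^3$ and to prove continuity in $g$ for fixed~$F$.
Indeed, by (i) the construction descends to every quotient, and (iii) then
follows from (i) and the local sections of Theorem~\ref{thm:stable}.

Orient $F$, and let $X,\eta,H,h$ be as in Section~\ref{subsection:actions}.
By (C1) and Remark~\ref{rem:conj}, there are coordinates $(z_1,z_2)$ in
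which $X$ generates the action (\ref{eqn:model}) with $0<k_1\leq k_2$. The
orientation of $S^3$ given by these coordinates is the one for which
distinct fibres link positively, so it depends only on~$F$. Together with
$X$ it orients~$H$, and $h$ then defines a complex structure $J$ on~$H$.
Call a smooth complex function $u$ \emph{holomorphic of weight} $k$ if
\begin{equation}
\label{eqn:holo}
du(X)=2\pi\rmi k\,u\qquad\text{and}\qquad du\circ J=\rmi\,du\;\text{ on }H.
\end{equation}
If only the first equation holds, we say that $u$ has weight~$k$.

\vspace{1mm}

\textbf{(A)} \emph{Local solutions.}
Let $C$ be a fibre with isotropy group $\Z_\alpha$, and $D$ a small
$\Z_\alpha$-invariant disc transverse to~$C$. Projection along $X$
transfers $J$ to an invariant complex structure on~$D$. Choose a
holomorphic coordinate $w$, centred on $C$, in which $\Z_\alpha$ acts
linearly. The functions $w^\alpha$ are charts that make $B=S^3/S^1$ a
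Riemann surface. It has genus zero, and the projection $S^3\rightarrow B$
is smooth.

Functions of weight $k$ near $C$ correspond to functions on $D$ that
transform by the $k$th character of~$\Z_\alpha$. The second equation in
(\ref{eqn:holo}) becomes $\bar\partial u=2\pi\rmi k\,\eta^{0,1}u$ on~$D$.
After shrinking $D$, choose an invariant solution $f$ of
$\bar\partial f=2\pi\rmi\,\eta^{0,1}$. Then $u$ is holomorphic precisely if
$\rme^{-kf}u|_D$ is a holomorphic function of~$w$.

\vspace{1mm}

\textbf{(B)} \emph{Global solutions.}
Set $C_j=\{z_j=0\}$. The isotropy groups of $C_1$ and $C_2$ are $\Z_{k_2}$
and $\Z_{k_1}$, respectively. Define a holomorphic function $y_j$ of weight
$k_j$ near $C_1\cup C_2$ by $\rme^{k_jf}w$ at $C_j$, and by $\rme^{k_jf}$
at the other circle. The characters are correct: at $C_j$, both $w$ and
$z_j$ are positively oriented coordinates on $D$ in which the action is
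linear, and at the other circle the isotropy group is~$\Z_{k_j}$.

The quotient $y_j/z_j$ is invariant. On punctured neighbourhoods of the two
corresponding points of $B$ it has no zeros and winding number zero, so it
has a logarithm there. Cutting off this logarithm, we obtain a smooth
function $\tilde z_j$ of weight $k_j$ that equals $y_j$ near $C_1\cup C_2$
and vanishes only on~$C_j$. The $(0,1)$-part of
$(d\tilde z_j/\tilde z_j)|_H$ is invariant and vanishes near $C_1\cup C_2$.
So it comes from a smooth $(0,1)$-form on $B\cong\CP^1$, which can be
written as $\bar\partial b_j$. Then
\[ u_j=\rme^{-b_j}\tilde z_j\]
is holomorphic of weight $k_j$. It vanishes only on $C_j$, and to first
order.

The function $\zeta=u_1^{k_2}/u_2^{k_1}$ is meromorphic on $B$ with a
single simple zero, so $\zeta\co B\rightarrow\CP^1$ is biholomorphic. Let
$u$ be any holomorphic function of weight $k$, and choose $m,n\in\Z$ with
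$mk_1+nk_2=k$. By \textbf{(A)}, the quotient $u/(u_1^mu_2^n)$ is
meromorphic on $B$ with poles at most at $\zeta=0,\infty$, so it is a
Laurent polynomial in~$\zeta$. Thus $u$ is a linear combination of Laurent
monomials in $u_1,u_2$ of weight~$k$. These have pairwise different orders
along each $C_j$, so no negative exponents occur. We conclude that
\begin{equation}
\label{eqn:basis}
\{u_1^mu_2^n\co m,n\geq0,\ mk_1+nk_2=k\}
\end{equation}
is a basis for the holomorphic functions of weight~$k$.

\vspace{1mm}

\textbf{(C)} \emph{The linearising map.}
Let $\lambda\in\R^+$ act on $\C^2\setminus\{0\}$ by
$(\lambda^{k_1}z_1,\lambda^{k_2}z_2)$, and identify the quotient with the
unit sphere. The pair $(u_1,u_2)$ induces a map $\Phi\co S^3\rightarrow
S^3$ that is equivariant with respect to the action of $X$ and the
action~(\ref{eqn:model}). On orbit spaces it is the bijection~$\zeta$, and
it preserves isotropy groups, so it is bijective. Its differential is
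injective: it does not kill $X$, and transversely to $X$ this follows from
$d\zeta\neq0$ away from $C_1\cup C_2$, and from the simple vanishing of
$u_j$ along~$C_j$. So $\Phi$ is a diffeomorphism sending $F$ to the model
fibration $F_0$ defined by~(\ref{eqn:model}).

Call a pair $(u_1,u_2)$ of holomorphic functions of weights $k_1,k_2$
\emph{normalised} if both have norm $1$ in $L^2(S^3,g)$ and, in case
$k_1=1$, the function $u_2$ is orthogonal to $u_1^{k_2}$. By
(\ref{eqn:basis}), normalised pairs exist and are unique up to the action
of $\mathrm{U}(2)$ if $k_1=k_2=1$, and of
$\mathrm{U}(1)\times\mathrm{U}(1)$ otherwise. They arise from the pair in
\textbf{(B)} by a weighted homogeneous polynomial automorphism of $\C^2$,
so they too define diffeomorphisms $\Phi$ with $\Phi_*F=F_0$. Reversing the
orientation of $F$ replaces $(X,J)$ by $(-X,-J)$, and holomorphic functions
by their conjugates. Let $K\subset\mathrm{O}(4)$ be generated by the
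unitary group in question and complex conjugation. We have shown that the
coset $K\Phi$ is canonically associated with $(F,g)$.

Let $K\Phi_0$ be the coset associated with $(F_0,g_0)$. Since $K$ preserves
$F_0$ and $g_0$, we have $\Phi_0K\Phi_0^{-1}\subset K$. Equality holds,
because an injective continuous endomorphism of a compact Lie group is
surjective. Therefore
\[ g^F:=(\Phi_0^{-1}\circ\Phi)^*g_0\]
is independent of all choices. This metric is round, and $F$ is linear for
it. Property (i) is clear, and $g_0^{F_0}=g_0$. Every pair $(F,g)$ as in
(ii) is diffeomorphic to some $(F_0,g_0)$, so (ii) follows from~(i).

\vspace{1mm}

\textbf{(D)} \emph{Continuity.}
Write (\ref{eqn:holo}) as $\mathcal{D}u=0$. The first-order operator
$\mathcal{D}$ has injective symbol, since a real covector that vanishes on
$X$ and is complex linear on $H$ is zero. So $\mathcal{D}^*\mathcal{D}$ is
a self-adjoint elliptic operator on $S^3$ whose coefficients depend
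continuously on~$g$. By (\ref{eqn:basis}), the dimension of its kernel is
independent of~$g$. Hence the spectral projection onto the kernel is
continuous in $g$ and, by elliptic regularity, the kernel locally has a
basis that is continuous in the $C^\infty$-topology. So normalised pairs
can locally be chosen continuously, and $g^F$ is continuous in~$g$.
\end{proof}

\subsection{The deformation}
The space $\Rnd$ of round metrics on $M$ is contractible
\cite[Theorem~1.2]{bakl19}, and $\Diff(M)\rightarrow\Rnd$, $f\mapsto
f^*g_0$, is a fibre bundle, see \cite[Lemma~2.2]{bakl23} and~\cite{ebin70}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lifting a contraction of $\Rnd$, we obtain a continuous family
$f_{t,g}\in\Diff_0(M)$, $t\in[0,1]$, $g\in\Rnd$, with $f_{0,g}=\id$ and
$f_{1,g}^*g_0=g$. The family $s_{t,g}=f_{t,g_0}^{-1}\circ f_{t,g}$ has the
same two properties, and in addition $s_{t,g_0}=\id$ for all~$t$. Consider
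\[ (t,F)\longmapsto\bigl(s_{t,\,g_0^F}\bigr)_*F.\]
By Theorem~\ref{thm:stable} and Proposition~\ref{prop:round}, this is a
continuous homotopy of each component of $\SF(M)$ in itself, starting at
the identity. It ends in $\Lin(M)$, since $s_{1,g}$ is an isometry from $g$
to~$g_0$. It fixes every $F\in\Lin(M)$, because then $g_0^F=g_0$.

In particular, $\Lin(M)$ meets each component in a non-empty, path
connected set. These sets are the path components of $\Lin(M)$, and the
second statement follows.
\end{proof}

\begin{rem}
If each isomorphism class is topologised separately, as in
\cite{hkmr12,dfg25,fang25}, the components are open, and our homotopy is a
strong deformation retraction of the whole space. In the line field
topology the components need not be open: the fibrations with weights
$(k,k+1)$ converge to the Hopf fibration. We do not know whether in this
topology the weak equivalence $\Lin(M)\rightarrow\SF(M)$ has a homotopy
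inverse.
\end{rem}

\subsection{The isotopy classes}
Let $L(p,q)$, $p>0$, be the quotient of $S^3$ by the group generated by
$(z_1,z_2)\mapsto(\rme^{2\pi\rmi/p}z_1,\rme^{2\pi\rmi q/p}z_2)$. For
$r=k_2/k_1\in\Q\setminus\{0\}$, write $F_r$ for the fibration of $L(p,q)$
induced by~(\ref{eqn:model}). Congruences are modulo~$p$, and $\simeq$
denotes homotopy equivalence.

\begin{thm}
\label{thm:list}
(i) Every Seifert fibration of $L(p,q)$ over an orientable base is isotopic
to some $F_r$, and the following holds.
\begin{enumerate}
\item[(1)] If $q\not\equiv\pm1$, the $F_r$ are pairwise non-isotopic, and
each $[F_r]$ is contractible.
\item[(2)] If $p>2$ and $q\equiv\epsilon\in\{\pm1\}$, then $[F_r]=[F_{r'}]$
exactly for $r'\in\{r,1/r\}$. The component $[F_\epsilon]$ is contractible,
$[F_{-\epsilon}]\simeq\RP^2$, and $[F_r]\simeq S^2$ for $r\neq\pm1$.
\item[(3)] If $p\in\{1,2\}$, then $[F_r]=[F_{r'}]$ exactly for
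$r'\in\{r,1/r\}$. We have $[F_{\pm1}]\simeq\RP^2$, and $[F_r]\simeq
(S^2\times S^2)/\{\pm1\}=\mathrm{Gr}_2(\R^4)$ for $r\neq\pm1$.
\end{enumerate}

(ii) Fibrations over a non-orientable base exist precisely if $p=4n$ and
$q\equiv2n\pm1$. They then form a single component, which is homotopy
equivalent to~$S^1$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main} we need only describe $\Lin(L(p,q))$. Write
points of $S^3$ as quaternions $x=z_1+z_2\rmj$. The Killing fields are
$x\mapsto ax+xb$ with $a,b\in\mathrm{Im}\,\Hp$. Up to isometry and scaling,
such a field has weights $|a|+|b|$ and $|a|-|b|$. So $\Lin(S^3)$ is the
space of lines $\R(a,b)$ for which the ratio $|a|:|b|$ is rational
(possibly infinite) and different from~$1$. This ratio is constant on
components. The fibration $F_r$ corresponds to
\[ (a,b)=\bigl((1+r)\rmi,(1-r)\rmi\bigr),\]
and $F_r$, $F_{r'}$ have the same ratio exactly for $r'\in\{r,1/r\}$.

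The generator of the deck group is
\[ x\longmapsto\rme^{\pi\rmi(1+q)/p}\,x\,\rme^{\pi\rmi(1-q)/p}.\]
It rotates $a$ and $b$ about the $\rmi$-axis through the angles
$2\pi(q+1)/p$ and $2\pi(q-1)/p$, respectively. The fibration descends to
$L(p,q)$ if and only if $(a,b)$ is sent to $\pm(a,b)$. The sign is positive
precisely when the fibres, or equivalently the base, can be oriented.

With the positive sign, $a$ is arbitrary if $q\equiv-1$ and lies in
$\R\rmi$ otherwise. Likewise, $b$ is arbitrary if $q\equiv1$ and lies in
$\R\rmi$ otherwise. In case (1) this leaves just the $F_r$, which form a
totally disconnected space. In case (2) with $q\equiv1$, the lines with a
given ratio form a point if $b=0$, a projective plane if $a=0$, and a
$2$-sphere otherwise; for $q\equiv-1$ exchange $a$ and~$b$. In case (3)
they form a projective plane if $a=0$ or $b=0$, and $(S^2\times
S^2)/\{\pm1\}$ otherwise.

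With the negative sign, $a\neq0$ requires $p$ to be even and $q+1\equiv
p/2$. Then $q$ is odd, so $p=4n$ and $q\equiv2n-1$. In this case
$q-1\not\equiv p/2$, so $b=0$, while $a$ is any non-zero vector in the
$(\rmj,\rmk)$-plane. These lines form a circle. Symmetrically, $b\neq0$
leads to $q\equiv2n+1$.
\end{proof}

\begin{ex}
(1) The fibrations of $S^3$ by right-handed trefoils, with two singular
fibres, form a component of the homotopy type of $\mathrm{Gr}_2(\R^4)$. The
two components $[F_{\pm1}]\simeq\RP^2$ are those found in~\cite{dfg25}.

(2) If $q^2\equiv1$, exchanging $z_1$ and $z_2$ induces an
orientation-preserving isomorphism between $F_r$ and $F_{1/r}$, cf.\
\cite[Theorem~4.12]{gela18}. If $q\not\equiv\pm1$ and $r\neq\pm1$, these
isomorphic fibrations cannot be joined by a path of Seifert fibrations.
This happens, for instance, on $L(8,3)$.

(3) The lens spaces in part (ii) are the ones identified in~\cite{gela20}.
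\end{ex}

\section{Manifolds with infinite fundamental group}
\label{section:infinite}
\subsection{Canonical metrics}
A metric $g$ locally isometric to $S^2\times\R$ or to $\Nil$ determines a
line field $F(g)$, the eigenline of the simple eigenvalue of its Ricci
tensor. This depends continuously on~$g$. For $\Nil$, the construction
below is close to one in \cite[Section~2]{bakl24}.

\begin{lem}
\label{lem:product}
Let $M$ be $S^2\times S^1$, $\RP^3\#\RP^3$ or a non-Haken $\Nil$-manifold,
and prescribe a volume. To every $F\in\SF(M)$ and $g\in\Met(M)$ one can
assign a metric $g^F$ of that volume, locally isometric to $S^2\times\R$ or
$\Nil$, with $F(g^F)=F$. It is continuous in $(F,g)$ when $F$ ranges over a
level set of~$\mu$. If $g$ is locally isometric to $S^2\times\R$, has the
prescribed volume, and $F(g)=F$, then $g^F=g$.
\end{lem}

\begin{proof}
By \cite[Theorem~5.3]{scot83}, the base orbifold of $F$ is spherical and
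the Euler number is zero in the first two cases; in the third, the base is
euclidean and the Euler number is non-zero. Consider the trivial subgroup,
respectively the translation subgroup, of the orbifold fundamental group.
It defines a finite regular cover of $M$ on which $F$ is an orientable
circle bundle over $B=S^2$ or $B=T^2$. Lift $g$ to this cover and form
$\eta$ and $h$ as in Section~\ref{subsection:actions}. Both $h$ and $d\eta$
descend to~$B$.

We choose a metric $h'$ conformal to $h$ as follows. On $T^2$, take the
flat one of area~$1$. On $S^2$, take the unique one of curvature $1$ for
which the area measure of $h$ has its centre of mass at the origin when
$(B,h')$ is identified with the unit sphere. This choice is well defined
and continuous in $h$, by the continuity of uniformisation~\cite{eaee69}
and of the conformal barycentre~\cite{doea86}. By Hodge theory there is a
unique coexact $1$-form $\beta$ on $B$, continuous in $g$, such that
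$d(\eta-\beta)$ is a constant multiple of the area form of~$h'$. The
constant vanishes precisely for $B=S^2$. Set
\[ g^F=c_1h'+c_2(\eta-\beta)^2,\]
with the unique constants $c_1,c_2>0$ that give the required local geometry
and volume.

The result does not depend on the orientation of the fibres and is natural
under diffeomorphisms. So it descends to $M$, and continuity in $F$ follows
from Lemma~\ref{lem:mu}. In the situation of the last statement, $X$ is
parallel, $h'=h$ and $\beta=0$, so $g^F=g$.
\end{proof}

\subsection{The lens space $S^2\times S^1$}
Regard $S^2$ as the unit sphere in $\mathrm{Im}\,\Hp$. For a smooth loop
$a\co S^1\rightarrow\mathrm{Im}\,\Hp$, let $\gamma_a\co\R\rightarrow S^3$
be the solution of $\dot\gamma=a\gamma$, $\gamma(0)=1$. The curves
$t\mapsto(\Ad\gamma_a(t)y,t)$, $y\in S^2$, are the leaves of a foliation
$F_a$ of $S^2\times S^1$. It is a Seifert fibration if and only if
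$\gamma_a(1)$ has finite order. Let $\Lin(S^2\times S^1)$ be the space of
these fibrations. Its topology is the $C^\infty$-topology on the loops~$a$.

\begin{thm}
\label{thm:s2s1}
The inclusion $\Lin(S^2\times S^1)\rightarrow\SF(S^2\times S^1)$ is a weak
homotopy equivalence. Every isotopy class contains exactly one of the
fibrations defined by the constant loops $a=\pi\rho\,\rmi$ with
$\rho\in\Q\cap[0,1]$. The class has the weak homotopy type of
$S^2\times\Omega S^3$ for $0<\rho<1$, and of $\Omega S^3$ for
$\rho\in\{0,1\}$.
\end{thm}

The two classes with $\rho\in\{0,1\}$ are the ones studied
in~\cite{waya24}.

\begin{proof}
Let $G$ be the group of diffeomorphisms $(y,t)\mapsto(A(t)y,c\pm t)$ with
$A\in C^\infty(S^1,\mathrm{O}(3))$ and $c\in S^1$. By~\cite{hatc81}, the
inclusion $G\rightarrow\Diff(S^2\times S^1)$ is a homotopy equivalence. Let
$g_a$ be the metric that is standard on each sphere $S^2\times\{t\}$ and
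has the velocity field of the curves above as unit normal. It is locally
isometric to $S^2\times\R$, has volume $4\pi$, and $F(g_a)=F_a$. The group
$G$ permutes the pairs $(F_a,g_a)$.

Fix a level set $\mathcal{O}$ of $\mu$. By (C2) it is a single orbit of the
diffeomorphism group, and it contains some~$F_a$. Set
$\Lin_{\mathcal{O}}=\mathcal{O}\cap\Lin(S^2\times S^1)$. An isometry of
$g_a$ preserves the foliation by spheres and acts isometrically on the
spheres and on their leaf space. So the isometry group $K$ of $g_a$ lies in
$G$, where it is the stabiliser of~$F_a$. For
$F_{a'}\in\Lin_{\mathcal{O}}$ there is a rotation $R$, which can locally be
chosen continuously in $a'$, with $R\Ad\gamma_a(1)R^{-1}=\Ad\gamma_{a'}(1)$.
The loop
\[ A(t)=\Ad\gamma_{a'}(t)\,R\,\Ad\gamma_a(t)^{-1}\]
defines an element of $G$ sending $F_a$ to $F_{a'}$. Thus
$G\rightarrow\Lin_{\mathcal{O}}$ is a principal $K$-bundle. By Ebin's slice
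theorem~\cite{ebin70}, so is the map from $\Diff(S^2\times S^1)$ to the
orbit $\mathcal{M}$ of~$g_a$. Comparing the two bundles, we see that
$\Lin_{\mathcal{O}}\rightarrow\mathcal{M}$, $F_{a'}\mapsto g_{a'}$, is a
weak homotopy equivalence.

Now apply Lemma~\ref{lem:product} with volume $4\pi$. For
$F\in\mathcal{O}$, any $g^F$ is a mapping torus metric of length $1$ whose
monodromy is conjugate to $\Ad\gamma_a(1)$, so $g^F\in\mathcal{M}$. The map
$F\mapsto g_a^F$ is a right inverse to $\mathcal{M}\rightarrow\mathcal{O}$,
$g\mapsto F(g)$. It is also a left homotopy inverse, via
\[ (t,g)\longmapsto\bigl((1-t)g+tg_a\bigr)^{F(g)}.\]
So the inclusion $\Lin_{\mathcal{O}}\rightarrow\mathcal{O}$ is a weak
homotopy equivalence. Level sets of $\mu$ are unions of components, so the
first statement follows.

The map $a\mapsto\gamma_a(1)\in S^3$ is a principal bundle for the group of
smooth based loops in $S^3$, which acts by left multiplication
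on~$\gamma_a$. This group is connected and homotopy equivalent to $\Omega
S^3$. Constant loops $a$ give a section over $S^3\setminus\{-1\}$. The
components of the set of torsion elements in $S^3$ are the conjugacy
classes of the $\rme^{\pi\rho\rmi}$, $\rho\in\Q\cap[0,1]$. They are points
for $\rho\in\{0,1\}$, and $2$-spheres in $S^3\setminus\{-1\}$ otherwise.
Their preimages are the path components of $\Lin(S^2\times S^1)$.
\end{proof}

\subsection{The remaining manifolds}

\begin{thm}
\label{thm:rest}
If $M$ is neither a spherical space form nor $S^2\times S^1$, then every
component of $\SF(M)$ is contractible.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:stable}, the components of $\SF(M)$ are homeomorphic to
the components of the coset spaces of $\Diff(M)$ by the stabilisers of
fibrations. These are contractible if $M$ is Haken
\cite[Section~3.9]{hkmr12} or the base orbifold is hyperbolic
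\cite[Corollary~9.2]{mcso13}. Closed, orientable flat $3$-manifolds are
Haken. So by \cite[Theorem~5.3]{scot83} only $\RP^3\#\RP^3$ and the
non-Haken $\Nil$-manifolds remain.

On $\RP^3\#\RP^3$, the space of metrics locally isometric to $S^2\times\R$
is contractible \cite[Theorem~1.2]{bakl19}. On a non-Haken $\Nil$-manifold,
the space of $\Nil$-metrics of volume $1$ is contractible
\cite[Theorem~1.1 and Section~2.2]{bakl24}. In both cases $F(g)$ is a
Seifert fibration for each such metric $g$, see \cite[\S4]{scot83}, and
$\mu=0$. By Lemma~\ref{lem:product}, the map $g\mapsto F(g)$ has a
continuous right inverse. So $\SF(M)$ is a retract of a contractible space.
\end{proof}

\end{document}
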